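\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Wholes}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Obc}{\Omega_{\mathrm{bc}}}
\newcommand{\dbc}{d_{\mathrm{bc}}}
\newcommand{\Tlow}{\mathcal{T}_{\mathrm{low}}}
\newcommand{\Tup}{\mathcal{T}_{\mathrm{up}}}
\newcommand{\ub}{\overline{u}}
\newcommand{\vb}{\overline{v}}
\newcommand{\xb}{\overline{x}}
\newcommand{\xtop}{x^{\mathrm{top}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\sc The depinning threshold for bichromatic fronts\\ of the lattice Nagumo equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the set of parameters for which the bichromatic fronts of the cubic Nagumo lattice equation travel. These fronts connect a stable homogeneous state to a stable 2-periodic pattern. We show that motion occurs precisely between the existence boundary of the pattern and a single real-analytic, strictly monotone curve. On this curve the standing front is unique and undergoes a non-degenerate saddle-node bifurcation, and the wavespeed grows as the square root of the distance to the curve. The main tool is that the tails of the maximal standing front are Pick functions of the value at its interface.
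\end{abstract}

\section{Introduction}

In this paper we study fronts for the Nagumo lattice differential equation (LDE)
\begin{equation}\label{eq:lde}
\dot x_j = d\,[x_{j-1}-2x_j+x_{j+1}] + g(x_j;a), \qquad g(x;a)=x(1-x)(x-a),
\end{equation}
with $j\in\Wholes$, $d>0$ and $0<a<1$. For weak coupling this equation has a stable 2-periodic equilibrium besides the stable states $0$ and $1$. A front that joins this pattern to a homogeneous state is called bichromatic. Our goal is to decide for which pairs $(a,d)$ such a front moves, and to describe how the motion starts.

\paragraph{Pinning}
The fronts that join $0$ to $1$ have a unique speed \cite{MP}. If $a\neq\frac12$, this speed is non-zero for large $d$ \cite{Zin}, but it vanishes for small $d$ \cite{Kee}. Invariant sets and explicit stationary subsolutions give inner estimates for the pinning region; see \cite{HSSY} for recent results of this kind. It is harder to describe the boundary of the region, because the standing front is degenerate there and is not known explicitly.

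\paragraph{Bichromatic waves}
Hupkes, Morelli and Stehl\'{\i}k \cite{HMS} described the region $\Obc=\{0<d<\dbc(a)\}$ where the stable pattern exists, and used the theory of \cite{CGW} to obtain bichromatic fronts throughout $\Obc$. Their main theorem concerns the set $\Tlow\subset\Obc$ where the front between $0$ and the pattern travels. It states that $\Tlow$ lies above the curve $d=\frac18(1-a)^2$, is monotone with respect to $a$, contains the part of $\Obc$ near the cusp $(\frac12,\frac1{24})$ and accumulates at the corner $(1,0)$. It also gives a sufficient condition for motion near other points of the upper boundary, which was checked numerically for $a\in[0.498,0.999]$. On this basis the authors suggest that $\Tlow$ is connected and extends along the right boundary of $\Obc$. The introduction of the sequel \cite{HMSS} speaks of a threshold in $d$, but the theorems in \cite{HMS} contain no monotonicity statement with respect to $d$. Such monotonicity is not automatic: the computations in \cite{HMSS} show that fronts with longer periods can disappear and reappear as $d$ grows.

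Our first contribution is a complete description of $\Tlow$. We prove that
\begin{equation}
\Tlow=\{(a,d): a_*<a<1,\ d_*(a)<d<\dbc(a)\}
\end{equation}
for a real-analytic, strictly decreasing function $d_*$ and a constant $a_*\in(0.48,0.5)$. The proof needs no numerical input apart from values of explicit low-degree polynomials at a few points, all of which are displayed.

\paragraph{Depinning}
One expects standing fronts to disappear in a saddle-node bifurcation, after which the speed grows like a square root. Carpio and Bonilla \cite{CB} derived this law for lattices by an asymptotic analysis. Rigorous depinning laws are available within an invariant manifold framework \cite{ST} and for slowly varying periodic media \cite{DLX}. For lattice fronts between homogeneous states, Hoffman and Mallet-Paret \cite{HMP} showed that the relevant non-degeneracy condition holds for generic nonlinearities. Our second contribution is to verify non-degeneracy for the cubic along the whole curve $d=d_*(a)$, and to prove the square-root law there with its exact constant.

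\paragraph{Pick functions}
Stationary solutions satisfy $x_{j-1}+x_{j+1}=F(x_j)$ for a cubic $F$ with real critical points. The outer inverse branches of $F$ map the upper half-plane into itself. This property survives sums, compositions and limits, so it passes to every entry of the two tails of a front, viewed as a function of the value at the interface. This yields the non-degeneracy of the fold without any computation. It also gives a bound on the critical eigenvector that remains useful when the pattern is about to lose its stability. The use of Pick functions and Koebe-type bounds is borrowed from one-dimensional dynamics \cite{Eps,dMvS}.

\section{Main Results}\label{sec:mr}

Upon writing $F(x)=2x-g(x;a)/d$, the LDE \eqref{eq:lde} becomes
\begin{equation}
\dot x_j=\mathcal F_j(x):=d\,[x_{j-1}+x_{j+1}-F(x_j)],
\end{equation}
and its 2-periodic equilibria correspond to solutions of
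\begin{equation}\label{eq:per}
F(u)=2v,\qquad F(v)=2u.
\end{equation}
We first recall the facts that we need from \cite{HMS}, using the numbering of the arXiv version.

\begin{prop}[{\cite[Props. 3.1--3.2, Cor. 3.4]{HMS}}]\label{prp:eq}
There is a continuous function $\dbc:[0,1]\to[0,\frac1{24}]$ such that the following holds for $\Obc=\{0<a<1,\ 0<d<\dbc(a)\}$.
\begin{itemize}
\item[(i)] The function $\dbc$ is strictly increasing on $[0,\frac12]$, with $\dbc(\frac12)=\frac1{24}$ and $\dbc(1-a)=\dbc(a)$. We have $\dbc(a)<\frac14a(1-a)$ for $0<a<1$, and $\dbc(a)=\frac18a^2+\frac1{32}a^4+O(a^5)$ as $a\downarrow0$.
\item[(ii)] On $\Obc$ the system \eqref{eq:per} has exactly three solutions in $[0,1]^2$ with $u<v$. They extend continuously to $\overline{\Omega}_{\mathrm{bc}}$, and on $\Obc$ they satisfy
\[
0<\ub_A<\ub_B<\ub_C<a<\vb_A<\vb_B<\vb_C.
\]
The branches $A$ and $B$ coincide at $d=\dbc(a)$ if $a\ge\frac12$.
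\item[(iii)] The pair $(\ub,\vb)=(\ub_B,\vb_B)$ equals $(0,1)$ at $d=0$ and satisfies $\ub(a,d)=1-\vb(1-a,d)$. It is stable on $\Obc$, in the sense that $\alpha=F'(\ub)$ and $\beta=F'(\vb)$ are positive and $\alpha\beta>4$.
\end{itemize}
\end{prop}

We write $\xb_j=\vb$ for even $j$ and $\xb_j=\ub$ for odd $j$, which differs from the convention in \cite{HMS} by a shift of one site. A \emph{standing front} is a stationary solution with
\begin{equation}
x_j\le x_{j+2},\qquad \lim_{j\to-\infty}x_j=0,\qquad \lim_{j\to\infty}(x_j-\xb_j)=0.
\end{equation}

\begin{prop}[{\cite[Thms. 2.2--2.3]{HMS}}]\label{prp:wave}
There is a continuous function $c=c_{\mathrm{low}}:\Obc\to[0,\infty)$ with the following properties, in which $\Tlow=\{c>0\}$.
\begin{itemize}
\item[(i)] We have $c=0$ if and only if a standing front exists. If $c>0$, there is a solution that equals $\Phi_v(j-ct)$ for even $j$ and $\Phi_u(j-ct)$ for odd $j$, where $(\Phi_u,\Phi_v)$ increases from $(0,0)$ to $(\ub,\vb)$.
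\item[(ii)] We have $c=0$ whenever $d\le\frac18(1-a)^2$.
\item[(iii)] If $(a,d)\in\Tlow$, then $(a',d)\in\Tlow$ for all $(a',d)\in\Obc$ with $a'\ge a$.
\end{itemize}
\end{prop}

We call $(a,d)\in\Obc$ \emph{pinned} if $c(a,d)=0$. By the symmetry $(x_j,a)\mapsto(1-x_{-j},1-a)$, the front between the pattern and $1$ travels precisely on $\Tup=\{(a,d):(1-a,d)\in\Tlow\}$. Our main result identifies both sets.

\begin{thm}[{see \S\ref{sec:thr}}]\label{thm:main}
There exist a constant $a_*\in(0.48,0.5)$ and a real-analytic function $d_*:(a_*,1)\to(0,\frac1{24})$ with $d_*'<0$ that satisfy the following properties.
\begin{itemize}
\item[(i)] We have $d_*<\dbc$ on $(a_*,1)$, with $d_*(a)\to\dbc(a_*)$ as $a\downarrow a_*$, and
\begin{equation}
\Tlow=\{(a,d): a_*<a<1,\ d_*(a)<d<\dbc(a)\}.
\end{equation}
\item[(ii)] At $d=d_*(a)$ there is exactly one standing front $X$, up to even shifts. The kernel of $D\mathcal F(X)$ in $\ell^\infty$ is spanned by a positive sequence $\phi\in\ell^1$, and both of the quantities
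\begin{equation}\label{eq:Q}
Q_1=\sum_{j\in\Wholes}(2X_j-X_{j-1}-X_{j+1})\phi_j,\qquad
Q_2=-\frac12\sum_{j\in\Wholes}g''(X_j;a)\phi_j^3
\end{equation}
are strictly positive.
\item[(iii)] We have $\frac1{28}<d_*(\frac12)<\frac1{27}$. For all $a\in(a_*,1)$ we have
\begin{equation}\label{eq:lower}
8d_*(a)\ge(1-a)^2+\frac{12\,d_*(a)^2}{a+2d_*(a)},
\end{equation}
while as $a\uparrow1$ we have
\begin{equation}\label{eq:expansion}
d_*(a)=\frac18(1-a)^2+\frac{3}{128a}(1-a)^4+O\big((1-a)^6\big).
\end{equation}
\end{itemize}
\end{thm}

In particular, $\Tlow$ is connected and borders the whole right half of the upper boundary of $\Obc$, as suggested in \cite{HMS}. Near $a=1$ its width is $\frac1{128}(1-a)^4+O((1-a)^5)$. Both bichromatic fronts travel, as required for the collisions observed in \cite{HMS}, if and only if
\begin{equation}
a_*<a<1-a_*,\qquad d_*\big(\min\{a,1-a\}\big)<d<\dbc(a).
\end{equation}

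Our second result describes the onset of motion. We make no claim about the monotonicity of $c$ itself with respect to $d$.

\begin{thm}[{see \S\ref{sec:speed}}]\label{thm:speed}
For every $a\in(a_*,1)$ we have
\begin{equation}
\lim_{d\downarrow d_*(a)}\frac{c(a,d)}{\sqrt{d-d_*(a)}}=\frac{2\sqrt{Q_1Q_2}}{\pi\,\|\phi\|_{\ell^2}^2}.
\end{equation}
\end{thm}

\section{Standing fronts}\label{sec:stand}

In this section we characterize pinning by a monotone iteration. We then show that fronts travel near the right half of the upper boundary of $\Obc$.

\subsection{The limiting states}

The critical points of $F$ and the local minimum of $g$ are located at
\[
\gamma_\pm=\tfrac13\Big(1+a\pm\sqrt{a^2-a+1-6d}\Big),\qquad
u_{\min}=\tfrac13\Big(1+a-\sqrt{a^2-a+1}\Big).
\]
The function $F$ is increasing and concave on $(-\infty,\gamma_-]$, and increasing and convex on $[\gamma_+,\infty)$. We write $U$ and $V$ for the inverses of these two restrictions. Note that $u_{\min}<\gamma_-$ and that $F'\ge2$ on $[0,u_{\min}]$.

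\begin{lem}\label{lem:pattern}
For all $(a,d)\in\Obc$ we have
\[
\ub<\gamma_-<a<\gamma_+<\vb,\qquad \ub<\tfrac a2,\qquad \ub\le\tfrac13,\qquad \vb>\tfrac{1+a}2.
\]
If $a\ge\frac12$, then also $\ub\le u_{\min}$.
\end{lem}
\begin{proof}
The first chain follows from $F'(a)<0$, $\ub<a<\vb$ and $\alpha,\beta>0$. Concavity gives $\alpha\le F(\ub)/\ub=2\vb/\ub$, so that $\beta>2\ub/\vb=F(\vb)/\vb$. Since $xF'(x)-F(x)=x^2(2x-1-a)/d$, we obtain $\vb>\frac{1+a}2$. By symmetry, $\ub<\frac a2$.

For $a>\frac12$ we have $-g(u_{\min})>\max_{[a,1]}g$. Since $g(\ub)=-g(\vb)$, this shows that $\ub\ne u_{\min}$, and continuation from $d=0$ gives $\ub<u_{\min}\le\frac13$. The case $a=\frac12$ follows by continuity.
\end{proof}

We use the comparison principle for \eqref{eq:lde} freely. We also need the following version near the stable states.

\begin{lem}\label{lem:far}
Near any point of $\Obc$ there are constants $\rho,\mu,C>0$ for which the following holds. Let $J$ be a half-line $\{j\ge N\}$ or $\{j\le-N\}$, and let $x(t)$ and $z(t)$ stay within $\rho$ of $\xb$, respectively $0$, on $J$ for $t\ge0$. Suppose that $\dot x_j-\mathcal F_j(x)\le\dot z_j-\mathcal F_j(z)$ in the interior of $J$, and that $x\le z+\theta$ at its endpoint, with $\theta\ge0$. Then
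\[
x_j(t)\le z_j(t)+C(\theta+e^{-\mu t}),\qquad j\in J.
\]
In particular, $x\le z$ on $J$ if $\theta=0$ and $x,z$ do not depend on $t$.
\end{lem}
\begin{proof}
On the left we take $\omega_j=1$. On the right we take $\omega_j=\sqrt\alpha$ for even $j$ and $\omega_j=\sqrt\beta$ for odd $j$. Since $F'(0)>2$ and $\alpha\beta>4$, we can choose $\rho$ and $\mu$ so that
\[
d\,[\omega_{j-1}+\omega_{j+1}-F'(y)\omega_j]\le-\mu\omega_j
\]
whenever $y$ lies within $\rho$ of the limiting state at site $j$. A multiple of $(\theta+e^{-\mu t})\omega$ is hence a supersolution for the linear inequality satisfied by $x-z$.
\end{proof}

\subsection{The maximal front}

We write $E=\{0,2,4,\ldots\}$ and introduce the set
\[
\mathcal S=\{x:\ \gamma_+\le x_j\le\vb\hbox{ for }j\in E,\ \ 0\le x_j\le\ub\hbox{ for }j\notin E\},
\]
whose largest element we denote by $\xtop$. A \emph{barrier} is an element $z\in\mathcal S$ with $F(z_j)\le z_{j-1}+z_{j+1}$ for all $j$. We also set
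\[
\mathcal M(x)_j=\begin{cases}V(x_{j-1}+x_{j+1}),&j\in E,\\ U(x_{j-1}+x_{j+1}),&j\notin E.\end{cases}
\]
For $x\in\mathcal S$ this is defined if and only if $x_{j-1}+x_{j+1}\ge F(\gamma_+)$ for all $j\in E$, in which case $\mathcal M(x)\in\mathcal S$. The map $\mathcal M$ preserves order.

Concavity gives $F(y)\ge2\vb y/\ub$ on $[0,\ub]$. If $x_0\le\vb$ and the entries with $j<0$ lie in $[0,\ub]$ and satisfy the stationary equation, then taking suprema over left half-lines yields
\begin{equation}\label{eq:decay}
x_j\le\vb\,(\ub/\vb)^{\abs j},\qquad j<0.
\end{equation}

Finally, we introduce $K(v)=F(v)-2U(2v)$ for $v\in[a,\vb]$. Its zeroes give solutions of \eqref{eq:per}, so they are $\vb_A$ and $\vb$. Since $K(a)\ge2a-2\ub>0$, we have
\begin{equation}\label{eq:K}
K>0\quad\hbox{on }[a,\vb_A).
\end{equation}

\begin{lem}\label{lem:mono}
Suppose that $x\in\mathcal S$ is stationary and that $\psi_j=x_{j+2}-x_j\ge0$ for all $j$. Then $\psi_j>0$ for all $j$, and $K(x_j)<0$ for some $j\in E$. In addition, $x$ is a standing front.
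\end{lem}
\begin{proof}
We have $\psi_{j-1}+\psi_{j+1}=F(x_{j+2})-F(x_j)$. If one $\psi_j$ vanishes then all of them do, which contradicts $\psi_{-2}>0$.

For $j\in E$ we put $J_j=U'(x_j+x_{j+2})\psi_j>0$. For even $j\ge2$, the convexity of $U$ gives
\[
K(x_j)=U(2x_j-\psi_{j-2})+U(2x_j+\psi_j)-2U(2x_j)\le J_j-J_{j-2}.
\]
Since $U'\le1/\alpha$, we have $J_j\to0$. The right-hand side is hence negative for some $j$, and \eqref{eq:K} gives $x_j>\vb_A$. The limit of the even entries is a zero of $K$, so it equals $\vb$. The odd entries then tend to $\ub$, and the limit at $-\infty$ follows from \eqref{eq:decay}.
\end{proof}

\begin{prop}\label{prp:max}
For $(a,d)\in\Obc$ the following statements are equivalent.
\begin{itemize}
\item[(a)] The pair $(a,d)$ is pinned.
\item[(b)] There exists a barrier.
\item[(c)] All iterates $\mathcal M^n(\xtop)$ are defined.
\end{itemize}
In this case the iterates decrease to a standing front $X$ that lies above every barrier.
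\end{prop}
\begin{proof}
Let $z$ be a standing front. As observed in \cite[\S4.2]{HMS}, its even entries must skip an interval. Indeed, they satisfy $F(z_j)\le2\ub$, while $F>2\ub$ on $[\ub,a]$. After an even shift we hence have
\begin{equation}\label{eq:norm}
z_{-2}<\ub,\qquad z_0>a.
\end{equation}
Since $F$ decreases on $[a,\gamma_+]$, replacing $z_j$ by $\max\{z_j,\gamma_+\}$ for $j\in E$ produces a barrier. This shows that (a) implies (b).

A barrier satisfies $z\le\mathcal M(z)$. By induction, the iterates are then defined and lie above $z$, which gives (c).

If (c) holds, the iterates decrease and inherit the inequalities $x_j\le x_{j+2}$ from $\xtop$. Their limit is a standing front by Lemma \ref{lem:mono}.
\end{proof}

We call $X$ the \emph{maximal front}, and from now on we write $\psi_j=X_{j+2}-X_j>0$.

\begin{lem}\label{lem:boundary}
Fix $\frac12\le a<1$. Then $(a,d)\in\Tlow$ whenever $\dbc(a)-d>0$ is sufficiently small.
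\end{lem}
\begin{proof}
Otherwise there are maximal fronts $X^n$ with $d_n\uparrow\dbc(a)$. A subsequence converges pointwise to a stationary $x\in\mathcal S$ at $d=\dbc(a)$, with $x_j\le x_{j+2}$. We still have $\alpha\ge2$ there by Lemma \ref{lem:pattern}. The proof of Lemma \ref{lem:mono} hence gives $j\in E$ with $x_j<\vb$ and $K(x_j)<0$. On the other hand, $\vb_A(a,d_n)$ converges to $\vb$ by Proposition \ref{prp:eq}(ii). We can therefore apply \eqref{eq:K} to $X^n_j$ for large $n$, and the limit gives $K(x_j)\ge0$.
\end{proof}

\section{Reduction to a scalar equation}\label{sec:red}

Our goal here is to describe the pinned set near any one of its points. We do this by solving the stationary equation at all sites except $j=0$.

\subsection{Pick functions}

For an open interval $I$, we write $\mathcal P(I)$ for the real functions on $I$ that extend holomorphically to $\mathbb C\setminus(\Real\setminus I)$ with non-negative imaginary part on the upper half-plane. We use the following classical facts \cite{Don}. This class is closed under sums, compositions and finite pointwise limits on $I$. For each $f\in\mathcal P(I)$ there are a constant $b\ge0$ and a positive measure $\nu$ with
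\[
\frac{f(z)-f(y)}{z-y}=b+\int_{\Real\setminus I}\frac{d\nu(t)}{(t-y)(t-z)},\qquad y,z\in I.
\]
A non-constant $f$ hence has a positive, log-convex derivative. If $y_0$ is the left endpoint of $I$ and $y<z$, then $\frac{t-z}{t-y}\le\frac{z-y_0}{y-y_0}$ for all $t\notin I$. This gives the Koebe-type bound
\begin{equation}\label{eq:koebe}
f'(y)\le\Big(\frac1{z-y}+\frac1{y-y_0}\Big)\big(f(z)-f(y)\big).
\end{equation}

The branches $U$ and $V$ are Pick functions on the interiors of their domains. Indeed, the critical values of $F$ are real, so both branches continue to the upper and lower half-planes. They take no real values there, because $F$ is real on $\Real$. The sign of the imaginary part then follows from $U',V'>0$.

\subsection{The tails}

We fix a pinned pair $(a,d)$ with maximal front $X$ and write $I=(X_{-2},\vb)$. For $y\in I$ we freeze $x_0=y$ and iterate $\mathcal M$ at the sites $j\ne0$, starting from $\xtop$. Since $y>X_{-2}$, the iterates lie above $X_{j-2}$ for $j\ge1$. They are hence defined, and they decrease to a limit $\xi(y)$ that is stationary at all $j\ne0$ and satisfies
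\begin{equation}\label{eq:sandwich}
X_{j-2}\le\xi_j(y)\le\xb_j,\qquad j\ge1.
\end{equation}
By construction, $\xi(y)$ lies above every $z$ that has $z_0=y$ and meets the conditions for a barrier at all $j\ne0$. The same holds for each half-line separately. We write
\[
\phi_j=\xi_j'(X_0),\qquad p_j=F'(X_j),\qquad \Lambda=\frac1{\psi_0}+\frac1{\psi_{-2}}.
\]

\begin{lem}\label{lem:tails}
The following statements hold.
\begin{itemize}
\item[(i)] For every $j$ we have $\xi_j\in\mathcal P(I)$ and $\xi_j'>0$.
\item[(ii)] We have $\xi(X_0)=X$, and $\xi_j(X_k)=X_{j+k}$ for all $j\ge1$ and $k\in E$.
\item[(iii)] We have $\phi\in\ell^1$, $\phi_0=1$ and $p_j\phi_j=\phi_{j-1}+\phi_{j+1}$ for $j\ne0$. In addition,
\begin{equation}\label{eq:phi}
\phi_j\le\Lambda\psi_j,\qquad j\ge1.
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
Each entry of each iterate is built from $y$ and constants by sums and by applications of $U$ and $V$. A non-constant argument is strictly increasing on $I$, so it avoids the endpoint of the domain. These entries and their limits hence lie in $\mathcal P(I)$. We have $\xi'_j\ge0$ and $F'(\xi_j)\xi_j'=\xi_{j-1}'+\xi_{j+1}'$ for $j\neq0$. A zero of $\xi'_j$ would therefore propagate to $\xi_0'=1$, which proves (i).

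In (ii), the inequalities $\ge$ follow from the maximality of $\xi$. Replacing the corresponding entries of $X$ by those of $\xi$ then produces a barrier, so the maximality of $X$ gives equality.

Applying \eqref{eq:koebe} with $(y_0,y,z)=(X_{-2},X_0,X_2)$ gives $\phi_j\le\Lambda(\xi_j(X_2)-X_j)$. For $j\ge1$ this is \eqref{eq:phi}, whose right-hand side is summable. For $j<0$ we use \eqref{eq:decay}.
\end{proof}

The remaining equation at $j=0$ reads $H(y)=0$, where
\[
H(y)=F(y)-\xi_{-1}(y)-\xi_1(y).
\]
We call $(a,d)$ \emph{critical} if $H'(X_0)=0$, that is, if $p_0=\phi_{-1}+\phi_1$.

\begin{lem}\label{lem:fold}
We have $H'(X_0)\ge0$ and $X_0>\gamma_+$. If $(a,d)$ is critical, then $H''(X_0)>0$, and $X$ is the only standing front up to even shifts.
\end{lem}
\begin{proof}
If $y\ge\gamma_+$ and $H(y)\le0$, then $\xi(y)$ is a barrier and hence $y\le X_0$. Thus $H>0$ on $(X_0,\vb)$, while $H(X_0)=0$. This gives $H'(X_0)\ge0$, so that $F'(X_0)>0$ and $X_0>\gamma_+$.

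On $(\gamma_+,\vb)$ the sign of $H'$ agrees with that of
\[
\Theta=\log F'-\log(\xi_{-1}'+\xi_1').
\]
This function is strictly concave, since $F'(y)=\frac3d(y-\gamma_-)(y-\gamma_+)$ and $\xi_{-1}+\xi_1\in\mathcal P(I)$. In the critical case we have $\Theta(X_0)=0$. If $\Theta'(X_0)\le0$, then $H'<0$ on $(X_0,\vb)$, which is impossible. Hence $\Theta'(X_0)>0$. It follows that $H''(X_0)>0$ and that $H'<0$ on $(\gamma_+,X_0)$. Since $F'\le0$ on $[a,\gamma_+]$, we conclude that $H>0$ on $[a,\vb)\setminus\{X_0\}$.

Now let $z$ be a standing front that satisfies \eqref{eq:norm}. The proof of Proposition \ref{prp:max} shows that $z\le X$. Raising only the entries with $j\in E\setminus\{0\}$ to at least $\gamma_+$ shows that also $z\le\xi(z_0)$. This gives
\[
H(z_0)\le F(z_0)-z_{-1}-z_1=0,
\]
which forces $z_0=X_0$ and $z_{\pm1}=X_{\pm1}$. The stationary recurrence now yields $z=X$.
\end{proof}

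\subsection{Local structure of the pinned set}

We write $(\mathcal Hw)_j=p_jw_j-w_{j-1}-w_{j+1}$, so that $D\mathcal F(X)=-d\mathcal H$.

\begin{lem}\label{lem:inv}
The map $w\mapsto\big(w_0,((\mathcal Hw)_j)_{j\ne0}\big)$ is an isomorphism from $\ell^\infty(\Wholes)$ onto $\Real\times\ell^\infty(\Wholes\setminus\{0\})$.
\end{lem}
\begin{proof}
It suffices to treat each half-line with $w_0=0$. If $p_j$ is replaced by its limiting values, the operator is invertible by a Neumann series with the weights $\omega$ from Lemma \ref{lem:far}. The actual operator is a compact perturbation of this one, so it is Fredholm with index zero. For a bounded element $w$ of its kernel, the Wronskian $\phi_jw_{j+1}-\phi_{j+1}w_j$ is constant along the half-line and tends to zero. Hence $w_{\pm1}=0$ and $w=0$.
\end{proof}

\begin{prop}\label{prp:local}
Suppose that $(a_0,d_0)\in\Obc$ is pinned.
\begin{itemize}
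\item[(i)] If $(a_0,d_0)$ is not critical, then all nearby pairs are pinned.
\item[(ii)] If $(a_0,d_0)$ is critical, then there is a real-analytic function $m$ such that a nearby pair is pinned if and only if $m(a,d)\le0$. At $(a_0,d_0)$ we have
\[
m=0,\qquad \partial_am>0,\qquad \partial_dm=Q_1/d_0.
\]
In addition, the kernel of $\mathcal H$ is spanned by $\phi$, and $Q_2>0$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma \ref{lem:inv} and the implicit function theorem, there is a locally unique real-analytic family $\tilde\xi(y;a,d)\in\ell^\infty$ near $X$ that has $\tilde\xi_0=y$ and is stationary at all $j\ne0$. We set $\tilde H=F(y)-\tilde\xi_{-1}-\tilde\xi_1$. By \eqref{eq:decay} and \eqref{eq:sandwich}, we have $\xi(y)\to X$ uniformly as $y\to X_0$. Hence $\tilde\xi(y;a_0,d_0)=\xi(y)$ for $y$ near $X_0$.

Lemma \ref{lem:far} shows that $\tilde\xi_j\ge0$ on a left half-line and that $\tilde\xi_j\le\xb_j(a,d)$ on a right half-line. The other inequalities that define $\mathcal S$ hold for $X$ with a uniform margin. Thus $\tilde\xi$ is a barrier whenever $\tilde H\le0$. If $H'(X_0)>0$, then $H$ is negative just to the left of $X_0$, and (i) follows.

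In the critical case we let $m(a,d)$ be the minimum of $\tilde H(\cdot\,;a,d)$ near $X_0$, which is analytic because $H''(X_0)>0$. We have just seen that $m\le0$ implies pinning. Conversely, consider pinned pairs $(a_n,d_n)\to(a_0,d_0)$ with maximal fronts $X^n$. By Lemmata \ref{lem:mono} and \ref{lem:fold}, every pointwise limit of a subsequence equals $X$. The inequalities $0\le X^n_j\le X^n_{j+2}\le\xb_j(a_n,d_n)$ make this convergence uniform. For large $n$ we hence have $X^n=\tilde\xi(X^n_0;a_n,d_n)$, which gives $m(a_n,d_n)\le0$.

Criticality means that $\mathcal H\phi=0$, and $\phi$ spans the kernel by Lemma \ref{lem:inv}. We differentiate the identity $F(\tilde\xi_j)-\tilde\xi_{j-1}-\tilde\xi_{j+1}=\delta_{j0}\tilde H$ and pair the result with $\phi$. This yields
\[
\partial_am=\frac1{d_0}\sum_jX_j(1-X_j)\phi_j,\qquad
\partial_dm=\frac1{d_0^2}\sum_jg(X_j)\phi_j=\frac{Q_1}{d_0},
\]
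together with $H''(X_0)=\sum_jF''(X_j)\phi_j^3=2Q_2/d_0$.
\end{proof}

\section{The threshold curve}\label{sec:thr}

It remains to determine the sign of $Q_1$. This is delicate because an increase in $d$ pulls the high sites down but pushes the low sites up. For $a<\frac12$ the low sites near the end of the threshold curve are close to losing their stability, and we need \eqref{eq:phi} to control their contribution.

\subsection{Transversality}

\begin{lem}\label{lem:apriori}
Suppose that $(a,d)$ is pinned and $a\ge0.48$. Then
\[
X_0>0.729,\qquad X_{-1}<0.11,\qquad X_{-2}<0.02,\qquad \phi_{-1}<0.16.
\]
Both $X_j$ and $\phi_j$ are non-decreasing for $j\le0$, and $\psi_{j+2}\le\psi_j$ for all $j\in E$.
\end{lem}
\begin{proof}
Since $d<\frac1{24}$, we have $\gamma_+\ge\frac13(1.48+\sqrt{1/2})>0.729$. We also have $\gamma_->u_{\min}>0.204$. On $[0,0.48]$ the function $F$ lies above $2x+24x(1-x)(0.48-x)$, which gives
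\[
F(0.02)>0.25,\qquad F(0.06)>0.68,\qquad F(0.11)>1.08.
\]
Now $F(X_{-2})\le2\ub\le\frac23$ gives $X_{-2}<0.06$. Next, $F(X_{-1})<1.06$ gives $X_{-1}<0.11$, and finally $F(X_{-2})<0.22$ gives $X_{-2}<0.02$.

For $j<0$ we hence have $p_j\ge F'(0.11)>6.5$ and $F(X_j)\ge2X_j$. Both $X$ and $\phi$ are therefore convex on $j\le0$ and tend to zero, so they are non-decreasing. This gives $5.5\,\phi_{-2}\le\phi_{-1}$, and hence $\phi_{-1}\le(6.5-1/5.5)^{-1}<0.16$.

By Lemma \ref{lem:tails}(ii), the ratio $\psi_{j+2}/\psi_j$ with $j\in E$ is the mean of the convex function $\xi_2'$ over $(X_j,X_{j+2})$. Since $\psi_j\to0$, this function takes values below $1$ arbitrarily close to $\vb$. By \eqref{eq:sandwich}, its mean over $(X_{-2},X_0)$ is at most $\psi_0/\psi_{-2}<0.271/0.709<1$. Convexity now gives $\xi_2'<1$ on $[X_0,\vb)$.
\end{proof}

\begin{lem}\label{lem:Q}
Suppose that $(a,d)$ is critical. Assume either that $a\ge\frac12$, or that $0.48<a<\frac12$ and $d>\frac1{28}$. Then $Q_1>0$.
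\end{lem}
\begin{proof}
We write $q_j=2X_j-X_{j-1}-X_{j+1}$. Summation by parts and Lemma \ref{lem:apriori} give
\[
X_0-X_{-1}+\sum_{j<0}q_j\phi_j=\sum_{j<0}(X_{j+1}-X_j)(\phi_{j+1}-\phi_j)\ge0.619\cdot0.84>0.51.
\]
For odd $j\ge1$ we put $r_j=-q_j/2>0$. We multiply the identity $p_j\phi_j=\phi_{j-1}+\phi_{j+1}$ by $r_j$ and sum over these $j$. Using $X_0-X_1-r_1=-\frac12\psi_0$, together with $q_j-r_{j-1}-r_{j+1}=\frac12(\psi_{j-2}-\psi_j)$ for even $j\ge2$, we find
\[
X_0-X_1+\sum_{j>0}q_j\phi_j
=-\frac{\psi_0}2+\sum_{j\ge1\ \mathrm{odd}}r_j(p_j-2)\phi_j+\frac12\sum_{j\ge2\ \mathrm{even}}(\psi_{j-2}-\psi_j)\phi_j.
\]
The last sum is non-negative by Lemma \ref{lem:apriori}. Adding the two displays, we obtain
\begin{equation}\label{eq:Qlow}
Q_1>0.51-\frac{\psi_0}2-\sum_{j\ge1\ \mathrm{odd}}r_j(2-p_j)_+\,\phi_j.
\end{equation}
If $a\ge\frac12$, the sum vanishes because $\ub\le u_{\min}$. Since $\psi_0<0.271$, this case is settled.

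We now assume that $0.48<a<\frac12$ and $24<1/d<28$, and proceed in three steps.

\emph{Step 1: the pattern.} We have $F(\vb)=2\ub<\frac12$, while
\[
F(0.87)\ge1.74-28\cdot0.87\cdot0.13\cdot0.39>0.504.
\]
Hence $\vb<0.87$ and $\beta<F'(0.87)\le2+28\cdot0.1755<7$, which gives $\alpha>\frac47$. On $[0,\ub]\subset[0,\frac a2]$ we have $-F''\ge24(2-a)\ge36$, so that
\[
\int_0^{\ub}(2-F'(x))_+\,dx\le\frac{(2-\alpha)_+^2}{72}<0.0284.
\]
If $j\geq 1$ is odd and $p_j<2$, then $X_j>u_{\min}>0.204$ and hence $r_j<\frac23$. The integrand above is non-decreasing, so its left Riemann sums do not exceed the integral. By \eqref{eq:phi}, the sum in \eqref{eq:Qlow} is therefore at most
\begin{equation}\label{eq:loss}
\frac23\Lambda\sum_{j\ge1\ \mathrm{odd}}\big(2-F'(X_j)\big)_+(X_{j+2}-X_j)\le0.019\Big(\frac1{\psi_0}+1.42\Big),
\end{equation}
where we used $\psi_{-2}>0.709$.

\emph{Step 2: a lower bound for $\psi_0$.} On $[0,a]$ we have $F(x)\le16x-42x^2+28x^3$, so that $F(0.05)<0.7$ and $F(0.13)<1.44$. Since $F(X_{-1})>0.729$ and $F(X_1)>1.458$, we obtain $X_{-1}>0.05$ and $X_1>0.13$. In particular, $\psi_1<0.12$. Concavity now gives
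\[
\frac{\psi_{-2}+\psi_0}{\psi_{-1}}=\frac{F(X_1)-F(X_{-1})}{X_1-X_{-1}}\le\frac{F(0.13)-F(0.05)}{0.08}=2+\frac{0.82a-0.1541}{d}<9.2,
\]
and hence $\psi_{-1}>0.077+0.1\,\psi_0$. Since $F$ is a cubic, we also have
\[
F(X_2)-F(X_0)-p_0\psi_0=\frac{2X_0+X_2-1-a}{d}\,\psi_0^2<32\psi_0^2.
\]
By criticality, the left-hand side equals $\psi_{-1}+\psi_1-(\phi_{-1}+\phi_1)\psi_0$. In addition, \eqref{eq:phi} yields
\[
\phi_1\psi_0\le\psi_1+\frac{\psi_1}{\psi_{-2}}\psi_0\le\psi_1+0.17\,\psi_0.
\]
Combining these facts with $\phi_{-1}<0.16$, we find $32\psi_0^2+0.23\,\psi_0>0.077$. This forces $\psi_0>0.045$.

\emph{Step 3: conclusion.} The function $s\mapsto\frac s2+0.019(\frac1s+1.42)$ is convex and lies below $0.48$ at both endpoints of $[0.045,0.271]$. Hence \eqref{eq:Qlow} and \eqref{eq:loss} give $Q_1>0.03$.
\end{proof}

\subsection{Explicit bounds}

\begin{lem}\label{lem:values}
The following statements hold.
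\begin{itemize}
\item[(i)] The pair $(\frac12,d)$ is pinned for all $d$ near $\frac1{28}$, while $(\frac12,\frac1{27})\in\Tlow$.
\item[(ii)] We have $\dbc(0.48)\le\frac1{28}$.
\item[(iii)] Every $(a,d)\in\Obc$ with $8d\le(1-a)^2+12d^2/(a+2d)$ is pinned.
\end{itemize}
\end{lem}
\begin{proof}
For $a=\frac12$ we have $\vb=1-\ub=\frac12+\sqrt{1/4-4d}$. At $d=\frac1{28}$ we take $z_j=0$ for $j\le-2$ and $z_{-1}=0.05$, together with $z_j=0.75$ for $j\in E$ and $z_j=0.14$ for odd $j\ge1$. Here $\gamma_+<0.745$ and $\ub>0.17$, while
\[
F(0.05)<0.75,\qquad F(0.75)=0.1875<0.19,\qquad F(0.14)<1.5.
\]
Hence $z$ is a barrier, also for nearby values of $d$.

At $d=\frac1{27}$ we have $\ub<0.181$ and $\vb<0.82$, together with
\[
F(0.065)>0.84,\quad F(0.77)>0.246,\quad F(0.169)>1.59,\quad F(0.061)>0.79.
\]
If a maximal front exists, then $X_{-2}<0.02$, and the stationary equation successively gives $X_{-1}<0.065$, $X_0<0.77$, $X_1<0.169$ and $X_{-1}<0.061$. Hence $F(X_0)<0.23$, which contradicts $F(\gamma_+)>0.233$.

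For (ii), suppose that $(0.48,\frac1{28})\in\Obc$. At this point $\ub<0.24<\gamma_-$ and
\begin{gather*}
F(0.24)<1.706,\qquad F(0.853)<0.4,\qquad F(0.2)<1.66,\\
F(0.83)<0.28,\qquad F(0.14)<1.44.
\end{gather*}
Using \eqref{eq:per} repeatedly, we obtain $\vb<0.853$, $\ub<0.2$, $\vb<0.83$, $\ub<0.14$ and $\vb<0.72$. This contradicts $\vb>\frac{1+a}2$.

For (iii) we may assume that $d>\frac18(1-a)^2$. We write $y=\frac{1+a}2<\vb$ and $\theta=d/(a+2d)$. Then
\[
F'(y)=\frac{F(y)}y=2-\frac{(1-a)^2}{4d}\in(0,3\theta],
\]
so that $y>\gamma_+$. We take $z_j=0$ for $j\le-2$ and $z_{-1}=\theta y$, together with $z_j=y$ for $j\in E$ and $z_j=2\theta y$ for odd $j\ge1$. Since $F(x)\le x/\theta$ on $[0,1]$, we have $2\theta y\le\theta F(\ub)\le\ub$, and $z$ is a barrier.
\end{proof}

\subsection{Global structure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $a$ and suppose that $Q_1>0$ at every critical pair $(a,d)$. The set of pinned $d$ is closed in $(0,\dbc(a))$ and contains all small $d$. By Proposition \ref{prp:local}, it contains a left neighbourhood of each of its points. It is hence either the full interval $(0,\dbc(a))$, or an interval $(0,d_*(a)]$ with $d_*(a)<\dbc(a)$.

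By Lemma \ref{lem:Q} this applies to every $a\ge\frac12$, and Lemma \ref{lem:boundary} shows that the second alternative holds. Lemma \ref{lem:values}(i) then gives $\frac1{28}<d_*(\frac12)<\frac1{27}$.

Now consider a critical pair with $a<\frac12$. Since $\partial_am>0$, we have $(a',d)\in\Tlow$ for $a'$ slightly larger than $a$. Proposition \ref{prp:wave}(iii) gives $(\frac12,d)\in\Tlow$, so that $d>\frac1{28}$. Lemma \ref{lem:values}(ii) then yields $a>0.48$. Lemma \ref{lem:Q} hence applies to every critical pair, and the dichotomy above holds for all $a$.

We write $\mathcal A$ for the set of $a$ where the second alternative holds. For $a\in\mathcal A$, the pair $(a,d_*(a))$ is critical by Proposition \ref{prp:local}(i). Solving $m=0$ for $d$ shows that $\mathcal A$ is open and that $d_*$ is real-analytic, with $d_*'=-\partial_am/\partial_dm<0$. Item (ii) now follows from Lemma \ref{lem:fold}, Proposition \ref{prp:local} and Lemma \ref{lem:Q}.

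Proposition \ref{prp:wave}(iii) and the monotonicity of $\dbc$ show that $\mathcal A=(a_*,1)$ for some $a_*\in[0.48,\frac12)$. The limit $d_0=\lim_{a\downarrow a_*}d_*(a)$ satisfies $d_0\le\dbc(a_*)$. If this inequality were strict, then $(a_*,d_0)$ would be a pinned limit of points in $\Tlow$. It would hence be critical, which gives the contradiction $a_*\in\mathcal A$. Thus $\dbc(a_*)=d_0>\frac1{28}$, so that $a_*>0.48$. This proves (i).

The bound \eqref{eq:lower} follows from Lemma \ref{lem:values}(iii). To obtain \eqref{eq:expansion}, we take $d=d_*(a)=O((1-a)^2)$ and let $a\uparrow1$. Since $F(\ub)\le2$ and $F(x)\ge ax/(4d)$ on $[0,\frac a2]$, we have $\ub=O(d)$. For all $x\ge0$ we have
\begin{equation}\label{eq:Flow}
F(x)\ge x\Big(2-\frac{(1-a)^2}{4d}\Big)\ge0.
\end{equation}
Hence $F(\vb)-F(\gamma_+)\le2\ub$. Since $F''\ge1/d$ on $[\gamma_+,\vb]$, this gives $\vb-\gamma_+=O(d)$, and so $X_2=X_0+O(d)$. Using $F(x)=\frac ad\,x(1+O(d))$ for $x=O(d)$, the equations at $j=\pm1$ yield
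\[
F(X_0)=X_{-1}+X_1=\frac{3d}aX_0\big(1+O(d)\big).
\]
Together with \eqref{eq:Flow} this gives $8d\le(1-a)^2+12d^2/a+O(d^3)$. The reverse inequality follows from \eqref{eq:lower}, and solving for $d$ gives \eqref{eq:expansion}.
\end{proof}

\section{The wavespeed near the threshold}\label{sec:speed}

In this section we bound the time that the wave needs to advance by two sites. Almost all of this time is spent near the critical front, where we construct sub- and supersolutions.

We fix $a\in(a_*,1)$ and write $d=d_*(a)+\epsilon$. We let $X$, $\phi$ and $\mathcal H$ refer to $\epsilon=0$. We write $(\sigma x)_j=x_{j-2}$, and $x\ll z$ means that $\inf_j(z_j-x_j)>0$. Finally, we fix a small $\eta>0$ for which both constants
\[
\kappa^\pm=\|\phi\|_{\ell^2}^2\pm\eta\|\phi\|_{\ell^1}
\]
are positive.

\begin{lem}\label{lem:W}
For small $(s,\epsilon)$ there are real-analytic functions $W^\pm(s,\epsilon)\in\ell^\infty$ and $h^\pm(s,\epsilon)\in\Real$ with $W^\pm(0,0)=X$ that satisfy
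\begin{equation}\label{eq:W}
\mathcal F_j(W^\pm)=-h^\pm(\phi_j\pm\eta),\qquad W^\pm_0=X_0+s.
\end{equation}
For $\epsilon\ge0$ we have
\begin{equation}\label{eq:h}
\partial_sW^\pm=\phi+O(\abs s+\epsilon),\qquad
\kappa^\pm h^\pm=(Q_1\epsilon+Q_2s^2)\big(1+O(\abs s+\epsilon)\big).
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lem:inv}, the range of $\mathcal H$ consists of the sequences orthogonal to $\phi$, and its kernel is spanned by $\phi$. Since $\kappa^\pm\ne0$, the implicit function theorem applies to \eqref{eq:W} and gives $W^\pm=X+s\phi+O(s^2+\abs\epsilon)$. Pairing \eqref{eq:W} with $\phi$ and expanding around $X$ yields
\[
-\kappa^\pm h^\pm=-Q_1\epsilon-Q_2s^2+O(\abs s^3+\abs{s\epsilon}+\epsilon^2),
\]
from which \eqref{eq:h} follows.
\end{proof}

\begin{lem}\label{lem:chain}
Take $\epsilon=0$. For all sufficiently small $\delta>0$ the following statements hold.
\begin{itemize}
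\item[(i)] We have $\sigma W^-(2\delta,0)\ll W^-(-\delta,0)$, together with $W^-(2\delta,0)\ll\sigma^{-1}X$ and $X\ll W^+(\delta,0)$.
\item[(ii)] The solution $\zeta(t)$ of \eqref{eq:lde} with $\zeta(0)=W^+(-\delta,0)$ satisfies $\zeta(t_1)\ll\sigma W^+(\delta,0)$ for some $t_1>0$.
\end{itemize}
\end{lem}
\begin{proof}
We choose $N$ so that for $\abs j\ge N$ the sequences $X$ and $\sigma^{\pm1}X$ lie within $\rho/2$ of their limiting states, and $\max\{\phi_j,\phi_{j-2}\}\le\eta/2$. Let $x$ and $z$ each be uniformly close to one of these three sequences. Adding a small constant to $x$ and applying Lemma \ref{lem:far}, we see that $x\ll z$ holds provided that
\begin{equation}\label{eq:crit}
x_j<z_j\quad\hbox{for }\abs j\le N,\qquad \inf_{\abs j>N}\big[\mathcal F_j(x)-\mathcal F_j(z)\big]>0.
\end{equation}
For each pair in (i), the first condition holds for small $\delta$ because $\psi_j>0$ and $\phi_j>0$. For the first pair, the infimum is at least $\eta\,[\frac12h^-(2\delta,0)-h^-(-\delta,0)]$, which is positive by \eqref{eq:h}. For the other two pairs the second condition is immediate from \eqref{eq:W}.

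In the same way we obtain $\sigma X\ll\zeta(0)$. Since $\mathcal F(\zeta(0))\le0$, the solution $\zeta(t)$ decreases pointwise to a stationary sequence $Z\ge\sigma X$. We have $Z_j\le\zeta_j(0)<X_j$ for $\abs j\le N$, so Lemma \ref{lem:far} gives $Z\le X$. Thus $Z_j\le X_j\le Z_{j+2}$, and $Z$ is a standing front. The uniqueness in Lemma \ref{lem:fold} and the inequality $Z_0<X_0$ force $Z=\sigma X$. By Lemma \ref{lem:far}, the convergence is uniform in $j$. Item (ii) now follows from $\sigma X\ll\sigma W^+(\delta,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
We fix a small $\delta$ and consider small $\epsilon>0$. If $\dot s=-h^\pm(s,\epsilon)$, then $W=W^\pm(s(t),\epsilon)$ satisfies
\[
\dot W_j-\mathcal F_j(W)=h^\pm\,\big(\phi_j\pm\eta-\partial_sW_j^\pm\big).
\]
By \eqref{eq:h}, $W^+$ is hence a supersolution and $W^-$ is a subsolution for $\abs s\le2\delta$. The times that they need to run from $s=\delta$, respectively $s=2\delta$, to $s=-\delta$ are
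\[
T^+=\int_{-\delta}^{\delta}\frac{ds}{h^+(s,\epsilon)},\qquad T^-=\int_{-\delta}^{2\delta}\frac{ds}{h^-(s,\epsilon)}.
\]
Substituting $s=\sqrt\epsilon\,r$ and using dominated convergence, we find
\begin{equation}\label{eq:T}
\lim_{\epsilon\downarrow0}\sqrt\epsilon\,T^\pm=\frac{\pi\kappa^\pm}{\sqrt{Q_1Q_2}}.
\end{equation}

Let $x(t)$ be the travelling wave and write $T=2/c$, so that $x(t+T)=\sigma x(t)$. The inequalities in Lemma \ref{lem:chain} are uniform in $j$. They hence persist for small $\epsilon$, with the same $t_1$. Since $\xb$ depends continuously on $d$, the last two inequalities in (i) provide times $t^\pm$ with
\[
x(t^-)\ge W^-(2\delta,\epsilon),\qquad x(t^+)\le W^+(\delta,\epsilon).
\]
The comparison principle and Lemma \ref{lem:chain} now give
\[
x(t^-+nT^-)\ge\sigma^nW^-(2\delta,\epsilon),\qquad
x\big(t^++n(T^++t_1)\big)\le\sigma^nW^+(\delta,\epsilon)
\]
for all $n\ge1$. Evaluating at the site $2n$, we obtain
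\[
x_0\big(t^-+n(T^--T)\big)\ge X_0+2\delta,\qquad
x_0\big(t^++n(T^++t_1-T)\big)\le X_0+\delta<\vb.
\]
Since $x_0(t)$ tends to $0$ as $t\to\infty$ and to $\vb$ as $t\to-\infty$, we conclude that
\[
T^-\le 2/c\le T^++t_1.
\]
The result follows from \eqref{eq:T} by first letting $\epsilon\downarrow0$ and then $\eta\downarrow0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CB} A. Carpio and L. L. Bonilla, Depinning transitions in discrete reaction-diffusion equations. \emph{SIAM J. Appl. Math.} 63 (2003), 1056--1082.

\bibitem{CGW} X. Chen, J.-S. Guo and C.-C. Wu, Traveling waves in discrete periodic media for bistable dynamics. \emph{Arch. Ration. Mech. Anal.} 189 (2008), 189--236.

\bibitem{DLX} W. Ding, X. Liang and L. Xu, Bistable fronts in periodic media: phase reduction and realization of circle flows. arXiv:2610.34228.

\bibitem{Don} W. F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation}. Springer, 1974.

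\bibitem{Eps} H. Epstein, New proofs of the existence of the Feigenbaum functions. \emph{Comm. Math. Phys.} 106 (1986), 395--426.

\bibitem{HMP} A. Hoffman and J. Mallet-Paret, Universality of crystallographic pinning. \emph{J. Dynam. Differential Equations} 22 (2010), 79--119.

\bibitem{HMS} H. J. Hupkes, L. Morelli and P. Stehl\'{\i}k, Bichromatic travelling waves for lattice Nagumo equations. \emph{SIAM J. Appl. Dyn. Syst.} 18 (2019), 973--1014. arXiv:1805.10977.

\bibitem{HMSS} H. J. Hupkes, L. Morelli, P. Stehl\'{\i}k and V. \v{S}v\'{\i}gler, Multichromatic travelling waves for lattice Nagumo equations. \emph{Appl. Math. Comput.} 361 (2019), 430--452. arXiv:1901.07227.

\bibitem{HSSY} H. J. Hupkes, P. Stehl\'{\i}k, V. \v{S}v\'{\i}gler and J. Yu, Propagation failure for bistable differential equations on periodic trees. arXiv:2611.34357.

\bibitem{Kee} J. P. Keener, Propagation and its failure in coupled systems of discrete excitable cells. \emph{SIAM J. Appl. Math.} 47 (1987), 556--572.

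\bibitem{MP} J. Mallet-Paret, The global structure of traveling waves in spatially discrete dynamical systems. \emph{J. Dynam. Differential Equations} 11 (1999), 49--127.

\bibitem{dMvS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}. Springer, 1993.

\bibitem{ST} A. Scheel and S. Tikhomirov, Depinning asymptotics in ergodic media. arXiv:1610.07102.

\bibitem{Zin} B. Zinner, Existence of traveling wavefront solutions for the discrete Nagumo equation. \emph{J. Differential Equations} 96 (1992), 1--27.

\end{thebibliography}

\end{document}
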